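\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\Sp}{\mathbf S}
\newcommand{\B}{\mathbf B}
\newcommand{\LX}{\mathcal L_X}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Milnor fibrations of singularities $f\overline g$\\ and equisingular pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a holomorphic germ $f:(\C^n,0)\to(\C,0)$ and a small sphere $\Sp_\e=\partial\B_\e$, Milnor \cite{Mi} established three facts:

\medskip\noindent{\bf i)} in any coordinates, $f/|f|$ fibres $\Sp_\e\setminus f^{-1}(0)$ over the circle;

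\smallskip\noindent{\bf ii)} a vector field carries the nearby levels of $f$ into the fibres of this map;

\smallskip\noindent{\bf iii)} the fibres have the homotopy type of a complex of dimension $n-1$.

\medskip
Pichon and Seade stated the analogues of these facts for the germs $f\overline g$ with an isolated critical value, where $f$ and $g$ are holomorphic on an isolated singularity $X$ \cite[Theorem 1]{PS1}. For a normal surface they showed that this hypothesis is equivalent to the fibredness of the multilink $L_f-L_g$, and to a condition on the multiplicities of a resolution \cite[Theorem 2]{PS1}.

Their argument for the Milnor map $\phi=f\overline g/|f\overline g|$ does not cover the arcs along which $f$ and $g$ have the same order, and in \cite{PS2} they ask whether $\phi$ is a fibration for $n>2$. Bodin and Pichon \cite{BP} settled the case $X=\C^2$. They also stated that semitameness of $f/g$ is sufficient on $\C^n$ (see also \cite{BPS}); Example \ref{semitame} below shows that more is needed when $n\ge3$. Oka \cite{Ok} obtained the fibration on the sphere under conditions on the Newton boundaries. He also bounded the homotopy dimension of the fibre by $n$ when the Jacobian locus of $(f,g)$ is a curve. The fibration on the tube and Thom's condition are studied in \cite{FM,PT}. As we shall see, they do not decide the question on the sphere.

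In this article we give a necessary and sufficient condition in every dimension. Let $(X,0)\subset(\C^N,0)$ be a reduced complex analytic germ of pure dimension $n\ge2$, let $f,g:(X,0)\to(\C,0)$ be holomorphic, and put $V=\{fg=0\}$. We assume only that $U=X\setminus V$ is smooth and dense. Thus $X$ may have non-isolated singularities, and $f$ and $g$ may have common factors.

Given a hermitian metric on $\C^N$, put $\LX=X\cap\Sp_\e$ and $L=V\cap\Sp_\e$. We call $\phi$ a \emph{fibration of the multilink} if it is a submersion on $\LX\setminus L$, and if the restriction of $f\overline g$ to $\LX\setminus L$ is a submersion near $L$. Then $\phi$ is a $C^\infty$ fibre bundle, both on $\LX\setminus L$ and on the boundaries $\{|fg|=\delta\}$ of the small neighbourhoods of $L$. The second requirement is automatic for isolated complete intersections, and on surfaces when $f$ and $g$ have no common branch (Lemma \ref{automatic}).

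We call $c\in\C^*$ a \emph{special value} if there is no constant $C$ such that
\begin{equation}\label{condc}
|g(z)|\le C\,\|z\|\,\big\|(df-t\,dg)|_{T_zU}\big\|
\quad\text{for all $(z,t)\in U\times\C$ near $(0,c)$.}
\end{equation}
This inequality is Teissier's condition (c) for the pencil $f-tg$. It does not depend on the embedding or on the metric.

Finally, let $\pi:\widetilde X\to X$ be a resolution, isomorphic over $U$, such that $\pi^{-1}(V)$ is a simple normal crossings divisor, $h=f/g$ is a morphism to $\PP^1$, and the maximal ideal $\mathfrak m$ defines a divisor $\sum\nu_iE_i$. Let $E_i^\circ$ be the set of points of $E_i$ which lie on no other component of $\pi^{-1}(V)$. Let $\gamma:\widetilde X\to\PP^{N-1}$ extend $z\mapsto[z]$. For $t\in\C^*$ set
$$\chi_j(t)=\sum_i\nu_i\,\chi\big(E_i^\circ\cap h^{-1}(t)\cap\gamma^{-1}(H_j)\big),$$
where $H_j$ is a generic linear subspace of codimension $j$, chosen after $t$. Only the components along which $f$ and $g$ have the same multiplicity contribute.

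\begin{maintheorem}\label{A}
The following conditions are equivalent:
\begin{itemize}
\item[\bf(i)] for every embedding of $X$ and every hermitian metric, $\phi$ is a fibration of the multilink on all small spheres;
\item[\bf(ii)] for one embedding and every hermitian metric, there are arbitrarily small spheres on which $\phi$ is a fibration of the multilink;
\item[\bf(iii)] the pencil $f-tg$ has no special value;
\item[\bf(iv)] the integers $\chi_0(t),\dots,\chi_{n-1}(t)$ do not depend on $t\in\C^*$.
\end{itemize}
When they hold, $f\overline g$ has an isolated critical value and a fibration on the Milnor tube, and this fibration is equivalent to $\phi$.
\end{maintheorem}

If $X=\C^n$ and the germs $f-tg$, $t\neq0$, have isolated singularities, the criterion says that Teissier's sequence $\mu^*(f-tg)$ is constant on $\C^*$. Constancy of the Milnor number is not enough. For each $n\ge3$ we give a complete intersection $(f,g)$ on $\C^n$ such that $f\overline g$ has an isolated critical value, the Thom property and a fibred multilink, while $\phi$ has critical points on every small sphere. This answers the question of \cite{PS2} in the negative. The same happens on some normal surfaces, so the last assertion of \cite[Theorem 2]{PS1} needs a further hypothesis. Corollary \ref{surfaces} gives the exact one.

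When there are special values, $\phi$ can be a fibration for one metric and fail to be one for another (Example \ref{surfaceex}). For general real analytic maps such a dependence is studied in \cite{FRM}. In our situation it is governed by a complex algebraic variety. Let $\Omega$ be the set of pairs $(\ell,H)$ formed by a line and a hyperplane with $\C^N=\ell\oplus H$. A hermitian metric $\rho=\|\cdot\|^2$ defines the submanifold $P_\rho=\{(\ell,\ell^\perp)\}$ of $\Omega$.

\begin{maintheorem}\label{Bthm}
Fix the embedding. There is an algebraic subset $\cD\subset\Omega$, which is empty if the conditions of Theorem \ref{A} hold and has pure dimension $N-1$ otherwise, with the following properties.
\begin{itemize}
\item[\bf(a)] For almost every metric with $P_\rho\cap\cD\neq\emptyset$, the map $\phi$ fails to be a fibration of the multilink on every small sphere. If $\cD\ne\emptyset$, this failure occurs for a non-empty open set of metrics.
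\item[\bf(b)] If $f\overline g$ has an isolated critical value and $P_\rho\cap\cD=\emptyset$, then $\phi$ is a fibration of the multilink on all small spheres.
\end{itemize}
\end{maintheorem}

The analogue of iii) needs no hypothesis on $f$ and $g$. There are only finitely many special values, so the next theorem applies to the fibre of $\phi$ whenever $\phi$ is locally trivial on small spheres.

\begin{maintheorem}\label{Cthm}
Fix an embedding and a metric, and suppose that $\vartheta$ is not the argument of a special value. For small $\e$, the set $F=\phi^{-1}(e^{i\vartheta})\subset\LX\setminus L$ is the interior of a compact $(2n-2)$-manifold built from handles of index at most $n-1$. It is parallelizable if $TU$ is trivial. It is diffeomorphic to a Stein manifold if $n\neq3$, and homeomorphic to one if $n=3$.
\end{maintheorem}

The exception $n=3$ cannot be removed (Example \ref{nonstein}).

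Section 2 proves that (iii) is sufficient, by Milnor's method of analytic arcs. Sections 3 and 4 prove the converse and Theorem \ref{Bthm}. Section 5 treats (iv), Section 6 proves Theorem \ref{Cthm}, and Section 7 contains examples.

The main point is that a special value forces $\cD$ to be non-empty. We prove this by counting dimensions of isotropic varieties in an exceptional divisor, a technique which comes from the study of the Whitney and Thom conditions \cite{Te,HMS}. We apply it to the family of lagrangian varieties that Ginsburg \cite{Gi} attaches to the complement of a hypersurface. The critical points we obtain are related to O'Shea's vanishing folds \cite{OS}. The idea of testing a regularity condition against all distance functions has a precedent in Trotman's description of Whitney's condition (b) \cite{Tr}.

\section{Milnor's fibration and Teissier's condition}

On $U$ we write
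$$h=f/g,\qquad k=fg,\qquad x=\log|h|,\qquad\theta=\arg h,\qquad y=\log|k|,$$
so that $\phi=e^{i\theta}$ and $f\overline g=e^{y+i\theta}$.

\begin{theorem}\label{suff}
Suppose that there is no special value. Then $f\overline g$ has no critical point in $U$ near $0$, and $\phi$ is a fibration of the multilink on all small spheres. For $0<\delta\ll\e$, the map $\phi$ is a fibre bundle on the tube $X\cap\B_\e\cap\{|k|=\delta\}$, and there is a diffeomorphism from this tube onto $\LX\cap\{|k|\ge\delta\}$ which preserves $\phi$ and fixes the boundary.
\end{theorem}

The proof needs three lemmas. The first one rests on the identity
\begin{equation}\label{pencil}
d\log h+\sigma\,d\log k=\frac{1+\sigma}{f}\,(df-t\,dg),\qquad t=\frac{1-\sigma}{1+\sigma}\,h .
\end{equation}

\begin{lemma}\label{special}
A number $c\in\C^*$ is special if and only if there is a sequence of pairs $(z,\sigma)\in U\times\C$ along which
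$$z\to0,\qquad\sigma\to0,\qquad h(z)\to c,\qquad\|z\|\,\|d\log h+\sigma\,d\log k\|\to0 .$$
\end{lemma}

\begin{proof}
By \eqref{pencil}, such a sequence violates \eqref{condc}. Conversely, if $c$ is special, the Curve Selection Lemma gives an analytic arc $(z(s),t(s))\to(0,c)$ along which $\|z\|\,\|df-t\,dg\|=o(|g|)$. Let $p$ and $q$ be the orders of $f$ and $g$ along it. Evaluating $df-t\,dg$ on $sz'(s)=O(\|z\|)$ gives $(p+o(1))f=(cq+o(1))g$. So $h$ has the finite non-zero limit $cq/p$. This forces $p=q$ and $h\to c$. Now take $\sigma=(h-t)/(h+t)$.
\end{proof}

A \emph{relation} at $z\in U$ is a unit vector $\alpha\in\R^4$ such that
$$\alpha_1\,dx+\alpha_2\,d\theta+\alpha_3\,dy+\alpha_4\,d\log\|z\|=0\quad\text{on }T_zU.$$
A complex linear form vanishes when its real part does, so this is equivalent to
\begin{equation}\label{relation}
(\alpha_1-i\alpha_2)\,d\log h+\alpha_3\,d\log k+\alpha_4\,\partial\log\rho=0 .
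\end{equation}
The critical points of $f\overline g$ on a small sphere are the points having a relation with $\alpha_1=0$. Those of $\phi$ on the sphere have in addition $\alpha_3=0$, and those of $f\overline g$ on $U$ have in addition $\alpha_4=0$.

\begin{lemma}\label{arcs}
Consider a sequence of points of $U$ converging to $z^0\in V$, with relations converging to $\alpha$, and with $h\to c\in\PP^1$. There are integers $p,q,\nu\ge0$ such that
\begin{equation}\label{limit}
\alpha_2(p-q)=0,\qquad\alpha_1(p-q)+\alpha_3(p+q)+\alpha_4\nu=0 .
\end{equation}
They are positive exactly when $f(z^0)=0$, $g(z^0)=0$ and $z^0=0$, respectively. One has $c=0$, $c\in\C^*$ or $c=\infty$ according as $p>q$, $p=q$ or $p<q$. If $z^0=0$ and $\alpha_3=\alpha_4=0$, then $c$ is a special value.
\end{lemma}

\begin{proof}
Apply the Curve Selection Lemma to the set of triples formed by a point, a relation at it and the value of $h$. This replaces the sequence by an analytic arc with the same limit. Let $p,q,\nu$ be the orders of $f,g,z$ along the arc. Evaluating \eqref{relation} on $sz'(s)$ and letting $s\to0$ gives \eqref{limit}.

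If $\alpha_3=\alpha_4=0$, then $p=q$. Divide \eqref{relation} by its first coefficient. Since $\|z\|\,\|\partial\log\rho\|\le1$, Lemma \ref{special} gives the last assertion.
\end{proof}

\begin{lemma}\label{signs}
Let $\Theta\subset\Sp^1$ be a closed set which contains $c/|c|$ for no special value $c$. There are $\e_0,\kappa>0$ such that the relations at the points of $U\cap\B_{\e_0}\cap\phi^{-1}(\Theta)$ satisfy:
\begin{itemize}
\item[\rm(a)] if $\alpha_1=0$, then $\alpha_3\alpha_4\le-\kappa$;
\item[\rm(b)] if $\alpha_1x\ge0$ and $\alpha_3\le0$, then $\alpha_4\ge\kappa$;
\item[\rm(c)] for each $\e\le\e_0$, no relation at a point of $\Sp_\e$ close enough to $L$ has $\alpha_1=0$.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) fails for all $\e_0$ and $\kappa$, there is a limit of relations at $z^0=0$ with $\alpha_1=0$ and $\alpha_3\alpha_4\ge0$. If (b) fails, there is such a limit with $\alpha_1(p-q)\le0$, $\alpha_3\le0$ and $\alpha_4\le0$; here we use that $x\to-\infty$ if $p>q$, and $x\to+\infty$ if $p<q$. In both cases \eqref{limit} gives $\alpha_3=\alpha_4=0$. So $c$ is special and $c/|c|\in\Theta$, a contradiction.

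If (c) fails, there is a limit with $z^0\in L$ and $\alpha_1=0$. Then $\nu=0$, so $\alpha_3=0$, which contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Take $\Theta=\Sp^1$. By (a), $\phi$ has no critical point on the spheres, and $f\overline g$ has none in $U\cap\B_{\e_0}$. By (c), the map $(\theta,y)$ is a submersion on $\LX\setminus L$ near $L$. Thus $\phi$ is a fibration of the multilink. Its local triviality follows by lifting $\partial/\partial\theta$ to a vector field tangent to the levels of $y$ near $L$, since such a field is complete. Ehresmann's theorem for manifolds with boundary gives the fibration on the tube.

By (a) again, the restrictions of $dy$ and $d\log\|z\|$ to $\ker d\theta$ are non-zero and are not negative multiples of each other. A partition of unity therefore gives a vector field on $U\cap\B_\e$ along which $\theta$ is constant, while $y$ and $\|z\|$ have positive derivatives. Its trajectories in the compact set $X\cap\B_\e\cap\{|k|\ge\delta\}$ run from the tube to the sphere. They define the required diffeomorphism.
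\end{proof}

\begin{lemma}\label{automatic}
Suppose that $X$ is smooth and $df\wedge dg\neq0$ at each point of $\{f=g=0\}\setminus\{0\}$. Then, for small $\e$, the map $\phi$ is a fibration of the multilink if and only if it has no critical point.
\end{lemma}

\begin{proof}
Near $\LX\cap\{f=g=0\}$ the map $(f,g)$ is a submersion on $\LX$, hence so is $f\overline g$ off $L$. At any other point of $L$ we have $\nu=0$ and $p\ne q$ in Lemma \ref{arcs}. So a limit of relations with $\alpha_1=0$ equals $(0,0,0,\pm1)$. But \eqref{limit}, applied at $z^0=0$, shows that the relations at points near $0$ stay away from these two vectors.
\end{proof}

\section{Limits of secants and tangent hyperplanes}

We now construct $\cD$. The construction uses no metric. Let
$$W=\{(z,\xi,\sigma)\in U\times(\C^N)^*\times\C\ :\ d\log h+\sigma\,d\log k=\xi\cdot dz\ \text{ on }T_zU\}.$$
This is an affine bundle of rank $N-n$ over $U\times\C$, so $\dim W=N+1$. Embed it in $\C^N\times\PP^{N-1}\times\C^*\times\C\times\mathrm{End}(\C^N)$ by
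$$(z,\ell,t,\sigma,\eta)=(z,[z],h(z),\sigma,z\otimes\xi).$$
The image is the complement of $\{k=0\}$ in an analytic set, so its closure $\overline W$ is analytic. Locally on $\overline W$ we choose a holomorphic vector $u$ spanning $\ell$, and we write $z=ru$ and $\eta=u\otimes\zeta$. Then $\zeta=r\xi$ on $W$, and we have the identity of forms
\begin{equation}\label{basic}
d\log t+\sigma\,d\log k=(\zeta\cdot u)\,d\log r+\zeta\cdot du .
\end{equation}
Put
$$\Sigma=\overline W\cap\{z=0,\ \sigma=0,\ \eta=0\}\subset\PP^{N-1}\times\C^* .$$
By Lemma \ref{special}, $t(\Sigma)$ is the set of special values.

Let $W_1$ be the normalized blow-up of $\overline W$ along the ideal $(\sigma,\eta)$, and let $W_2$ be the normalized blow-up along $(\eta)$. The map $G=([z],[\xi])$ extends holomorphically to $W_2$; we identify $[\xi]$ with the hyperplane $\ker\xi$. Let $S$ be the closure in $W_2$ of $\{\sigma=0,\ z\ne0\}$, and define
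$$S_0=S\cap\{z=0\},\qquad\cD=G(S_0)\cap\Omega .$$
When non-empty, $S$ and $S_0$ have pure dimensions $N$ and $N-1$.

\begin{theorem}\label{nonempty}
The map $G:S_0\cap G^{-1}(\Omega)\to\cD$ has finite fibres, and $\cD$ is an algebraic subset of $\Omega$, either empty or of pure dimension $N-1$. If there is a special value, then $\cD\neq\emptyset$.
\end{theorem}

The rest of the section proves this theorem. Locally on $W_1$ we write $(\sigma,\zeta)=e\,(a,b)$, where $e$ is an equation of the exceptional divisor and $(a,b)$ vanishes nowhere. Then \eqref{basic} becomes
\begin{equation}\label{star}
d\log t=e\,\big((b\cdot u)\,d\log r+b\cdot du-a\,d\log k\big).
\end{equation}
At a general point of a divisor in a normal space we use coordinates $(w,v)$ in which the divisor is $\{w=0\}$. A given non-zero function is there a unit times a power of $w$, so the $dv$-components of its logarithmic differential are holomorphic.

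\begin{lemma}\label{finite}
There are finitely many special values, and $\Sigma$ is compact.
\end{lemma}

\begin{proof}
The $dv$-components of \eqref{star} show that $t$ is constant on each irreducible component of $\{e=0\}$. So $t(\Sigma)$ is countable. The closure of $W$ is also analytic when $t$ ranges over $\PP^1$, so $\Sigma$ is algebraic by Chow's theorem. Hence $t(\Sigma)$ is finite.
\end{proof}

\begin{lemma}\label{trace}
Take $u=(1,u')$ and write $\zeta=(\zeta_1,\zeta')$. Suppose that, along a sequence in $W$, one has $z\to0$, $\sigma\to0$ and $t\to c\in\C^*$, and that $u'$ and $\zeta'$ converge. Then $\zeta\cdot u\to0$.
\end{lemma}

\begin{proof}
We may assume that $\zeta\cdot u$ converges in $\PP^1$, and replace the sequence by an analytic arc. Evaluating \eqref{basic} on $s\,d/ds$ gives $(\zeta\cdot u)(\nu+o(1))=o(1)$, where $\nu>0$ is the order of $r$.
\end{proof}

We shall use the dimension bound for integral manifolds of the contact structure on $\PP T^*\C^m$, in the following form.

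\medskip\noindent
$(*)$ \ \emph{If $\mathbf q$ and $\mathbf p$ are holomorphic maps from a manifold to $\C^m$ and to $(\C^m)^*\setminus\{0\}$, and if $\mathbf p\cdot d\mathbf q=0$, then $(\mathbf q,[\mathbf p])$ has rank at most $m-1$.}

\begin{lemma}\label{components}
No irreducible component of $\{a=0\}\subset W_1$ lies in $\{re=0\}$. No irreducible component of $\overline W\cap\{\sigma=0\}$ lies in $\{z=0\}$.
\end{lemma}

\begin{proof}
Let $Y$ be a component of $\{a=0\}$. It has dimension $N$, and $b\neq0$ on it.

Suppose first that $e=0$ on $Y$, so that $t$ has a constant value $c$ there. At a general point of $Y$ choose $w$ so that $\log(t/c)$ is a power of $w$, unless it vanishes identically. Rescale $u$ so that $r=w^\nu$ with $\nu\ge0$. Now $d\log t$ and $d\log r$ have no $dv$-components. Divide the $dv$-components of \eqref{star} by $e$ and put $w=0$. We obtain
\begin{equation}\label{iso}
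b\cdot du=0\quad\text{on }Y .
\end{equation}
By $(*)$, the map $(u,[b])$ has rank at most $N-1$ on $Y$. But it determines $z$, $\ell$ and the point $[0:u\otimes b]$ of the blow-up, while $t=c$, $\sigma=0$ and $\eta=0$. Normalization is finite, so its generic rank is $N$. This is a contradiction.

Suppose next that $r=0$ on $Y$ and $e\not\equiv0$ there. Near a general point we may take $e=1$ and $r=w^\nu$ with $\nu>0$. The residue of \eqref{star} along $Y$ gives $b\cdot u=0$ on $Y$, and the $dv$-components give $d\log t=b\cdot du$ on $Y$. Let $s$ be the coordinate of $\C^*$. Locally on $Y\times\C^*$ the maps
$$\mathbf q=(su,\log t),\qquad\mathbf p=(b/s,-1)$$
then satisfy $\mathbf p\cdot d\mathbf q=0$. The pair $(\mathbf q,[\mathbf p])$ determines $\ell$, $t$ and $\eta=u\otimes b$, and hence the point of $Y\times\C^*$ up to finitely many choices. Its generic rank is therefore $N+1$, which contradicts $(*)$.

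Finally, suppose that a component of $\overline W\cap\{\sigma=0\}$ lies in $\{z=0\}$. It has dimension $N$, so by Lemma \ref{finite} it is not contained in $\Sigma$. Thus $\eta\not\equiv0$ on it, and it is the image of a component of $\{a=0\}$ lying in $\{r=0\}$. We have just excluded this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonempty}]
By Lemma \ref{trace}, $\zeta\cdot u=0$ on $S_0$. Where $G\in\Omega$ this means $\zeta=0$, so $t$ is one of the finitely many special values. Hence each component of $S_0$ which meets $G^{-1}(\Omega)$ lies over $\Sigma$. It is compact, and $G$ is finite on it. This proves the first assertion.

Now assume $\Sigma\neq\emptyset$. Its preimage $\Sigma_1=\{r=e=0\}$ in $W_1$ is compact, and its components have dimension at least $N-1$. It suffices to find a point of $\Sigma_1$ at which $b\cdot u\neq0$ and which is a limit of points of $\{\sigma=0,\ z\ne0\}$. Indeed, near such a point the ideal $(\eta)$ is principal, so $W_1$ maps to $W_2$. The image of the point lies in $S_0$, and $G=([u],[b])\in\Omega$ there.

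\smallskip
\emph{Case 1: $\Sigma_1\cap\{a=0\}$ has a component $\Delta$ of dimension at least $N-1$.} Let $Y$ be a component of $\{a=0\}$ containing $\Delta$. By Lemma \ref{components}, neither $r$ nor $e$ vanishes identically on $Y$. So $\Delta$ is a divisor in $Y$, and its points are limits of the required kind.

On $Y$ the identity \eqref{star} holds without its last term. Apply the computation which gave \eqref{iso} to the normalization of $Y$, at a general point above $\Delta$. It shows that $b\cdot du=0$ on $\Delta$ for a suitable scaling of $u$. If $b\cdot u$ vanished identically on $\Delta$, we would have $b\cdot d(su)=0$ on $\Delta\times\C^*$. This contradicts $(*)$, because $(su,[b])$ has generic rank $N$ there. So a general point of $\Delta$ has $b\cdot u\ne0$.

\smallskip
\emph{Case 2: $\dim(\Sigma_1\cap\{a=0\})\le N-2$.} A component of $\Sigma_1$ of dimension $N$ would be disjoint from $\{a=0\}$. It is compact, so the holomorphic matrix $u\otimes b/a$ would be constant on it. It would then be finite over $\PP^{N-1}$, which is impossible. Thus $\{r=0\}$ and $\{e=0\}$ have no common component, and every point of $\Sigma_1$ is a limit of points with $e=0$ and $r\ne0$.

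Choose a point of $\Sigma_1$ where $a\neq0$, and a component $R$ of $\{r=0\}$ through it. Since $e\not\equiv0$ on $R$, the residue of \eqref{star} along $R$ gives
$$(\mathrm{ord}_R\,r)\;b\cdot u=(\mathrm{ord}_R\,k)\;a\quad\text{on }R .$$
Both orders are positive, so $b\cdot u\neq0$ at the chosen point.
\end{proof}

\section{The converse of the fibration theorem}

Let $\widehat S$ be the normalization of $S$, and let $\widehat S_0$ be the preimage of $S_0$. Call a point of $\widehat S_0$ \emph{good} if $\widehat S$ and $\widehat S_0$ are smooth there, and if all nearby points of $\widehat S\setminus\widehat S_0$ map to points where $W_2$ and the reduced hypersurface $\{\sigma k=0\}$ are smooth. The other points of $\widehat S_0$ lie in an analytic set of dimension at most $N-2$.

\begin{lemma}\label{circle}
Suppose that $G|_{\widehat S_0}$ meets $P_\rho$ transversally at a good point. Then, for every small $\e$, the map $\phi$ is not a fibration of the multilink.
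\end{lemma}

\begin{proof}
Take coordinates $(w,v)$ on $\widehat S$ at this point, with $\widehat S_0=\{w=0\}$ and $z=w^\nu u$. Both the real dimension of $\widehat S_0$ and the real codimension of $P_\rho$ equal $2N-2$. So $G^{-1}(P_\rho)$ is locally a smooth disc $v=v(w)$. On this disc
$$\partial\log\rho=\nu\,\frac{dw}{w}+O(1).$$
Hence, for small $\e$, the equation $\|z\|=\e$ cuts out transversally a circle $C$ on which $\mathrm{Im}\,\partial\log\rho$ vanishes nowhere. The function $\log t$ is single valued near $C$.

We regard $C$ as a circle in $W_2$. Near $C$, the conditions $G\in P_\rho$ and $\|z\|=\e$ define a $3$-manifold $Q$ which meets $S$ transversally along $C$. Locally $\sigma$ is a power of a reduced equation of $S$. So, for small $\delta>0$, the set $C_\delta=Q\cap\{\sigma=i\delta\}$ is a non-empty closed $1$-manifold, and its points and tangent lines tend to those of $C$ as $\delta\to0$. In particular $\mathrm{Im}\,\partial\log\rho$ vanishes nowhere on $C_\delta$. Since the chosen point is good, $k\neq0$ on $C_\delta$, so $C_\delta$ lies over $W$.

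The condition $G\in P_\rho$ says that $\xi$ is a multiple of $\partial\log\rho$. Thus at each point of $C_\delta$ there is $\lambda\in\C$ such that
\begin{equation}\label{fold}
d\log h+i\delta\,d\log k=\lambda\,\partial\log\rho\quad\text{on }T_zU .
\end{equation}
As $\rho$ is constant on $C_\delta$, we get
$$d(\theta+\delta y)=(\mathrm{Re}\,\lambda)\ \mathrm{Im}\,\partial\log\rho\quad\text{along }C_\delta .$$
At a maximum of $\theta+\delta y$ on $C_\delta$ we therefore have $\mathrm{Re}\,\lambda=0$. Let $z_\delta\in\LX\setminus L$ be the corresponding point. The imaginary part of \eqref{fold} shows that $d\theta+\delta\,dy$ vanishes on the whole tangent space of $\LX$ at $z_\delta$.

Let $\delta\to0$. If the points $z_\delta$ accumulate outside $L$, then $\phi$ has a critical point. Otherwise $f\overline g|_{\LX\setminus L}$ has critical points arbitrarily close to $L$.
\end{proof}

\begin{lemma}\label{linear}
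Let $(\ell,H)\in\Omega$, and let $T$ be a complex subspace of dimension $N-1$ of the tangent space of $\Omega$ at this point. For some metric, $P_\rho$ passes through $(\ell,H)$ transversally to $T$.
\end{lemma}

\begin{proof}
Write $\C^N=\C\oplus H$, with $\ell$ as first factor, and use the affine chart $H\oplus H^*$ of $\Omega$. For the metric $|z_1|^2+B(v,v)$, the manifold $P_\rho$ is the graph of $v\mapsto B(\cdot,v)$.

Let $T_1$ be the projection of $T$ to $H$, and let $T_2=T\cap H^*$. The subspace $T_1$ and the annihilator of $T_2$ have the same dimension, so they have a common complement $K$ in $H$. Choose $B$ with $T_1\perp K$. If $v\in T_1$ and $B(\cdot,v)\in T_2$, then $v$ is orthogonal to all of $H$, so $v=0$. Thus the graph of $B$ is transverse to $T_1\oplus T_2$. This space is the limit of the images of $T$ under $(v,\omega)\mapsto(v,\omega/M)$ as $M\to\infty$. Hence the graph of $MB$ is transverse to $T$ for large $M$.
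\end{proof}

\begin{proof}[Proof of Theorem \ref{Bthm} and of the equivalence of {\rm(i), (ii), (iii)}]
Suppose $\cD\ne\emptyset$. By Theorem \ref{nonempty}, $G|_{\widehat S_0}$ is an immersion at some good point above $\cD$. Lemma \ref{linear} gives a metric to which Lemma \ref{circle} applies, and the same then holds for all nearby metrics. Together with Theorem \ref{nonempty}, this proves (ii)$\Rightarrow$(iii). Theorem \ref{suff} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. It also follows that these conditions hold exactly when $\cD=\emptyset$.

The map $(\ell,\rho)\mapsto(\ell,\ell^\perp)$ is a submersion onto $\Omega$. By Sard's theorem, for almost every $\rho$ the manifold $P_\rho$ misses the image of the points which are not good, and is transverse to $G|_{\widehat S_0}$ at the good ones. Lemma \ref{circle} now gives (a).

For (b), suppose that $\phi$ is not a fibration of the multilink on spheres of radii $\e_j\to0$. For each $j$ there is a sequence of points of $U\cap\Sp_{\e_j}$, with relations such that $\alpha_1=0$ and $\alpha_3\to0$. It is either a constant sequence at a critical point of $\phi$, or a sequence tending to $L$, in which case we use \eqref{limit} with $\nu=0$.

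By Lemma \ref{arcs} at the origin, if $\alpha_1=0$ and if $z$ and $\alpha_3$ are small, then $\alpha_4$ is small and $h(z)$ is close to a special value. For large $j$ our relations therefore define points of $W$, with
$$\sigma=i\alpha_3/\alpha_2,\qquad\xi=-i(\alpha_4/\alpha_2)\,\partial\log\rho,$$
which stay in a compact subset of $\overline W$. The critical value of $f\overline g$ is isolated, so $\alpha_4\neq0$. Hence these points lift to $W_2$ with $G\in P_\rho$. Passing to a limit for fixed $j$ gives a point of $S$ with $\|z\|=\e_j$. Letting $j\to\infty$ gives a point of $S_0$ with $G\in P_\rho$. So $P_\rho$ meets $\cD$.
\end{proof}

\section{$f\overline g$ and the multiplicities of a resolution}

By constructibility, each function $\chi_j(t)$ takes a constant value $\chi_j^{\rm gen}$ outside a finite set. The next result completes the proof of Theorem \ref{A}.

\begin{theorem}\label{numerical}
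A number $c\in\C^*$ is special if and only if $\chi_j(c)\neq\chi_j^{\rm gen}$ for some $j\le n-1$.
\end{theorem}

We use three known facts about the microsupport $SS$ on a complex manifold $M$. For the first two see \cite[Theorems 3.2 and 5.5]{Gi} and \cite[3.4.2]{BMM}; for the third see \cite{Ma}. Nearby and vanishing cycles are shifted so that they preserve perverse sheaves.

\begin{itemize}
\item[1)] Let $k$ be holomorphic on $M$, and let $U$ be a closed $n$-dimensional submanifold of $M\setminus k^{-1}(0)$ with analytic closure. The extension by zero of $\C_U[n]$ is perverse. Its microsupport is the set of limits of the covectors $\omega+\sigma\,d\log k$, where $\omega\in T^*_UM$ and $\sigma\to0$.
\item[2)] Let $\mathcal F$ be perverse and let $r$ be a coordinate function. The microsupport of the nearby cycles $\psi_r\mathcal F$ on $\{r=0\}$ is the set of limits of the restrictions of covectors of $SS(\mathcal F)$ to the non-zero levels of $r$.
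\item[3)] Let $\mathcal G$ be perverse and let $t$ be holomorphic. The support of the vanishing cycles $\varphi_{t-c}\mathcal G$ is the set of points of $\{t=c\}$ where $dt\in SS(\mathcal G)$.
\end{itemize}

\begin{proof}
Let $M$ be the product of $\C^*$ with the blow-up at $0$ of a small ball of $\C^N$. Embed $U$ in $M$ by $(z,[z],h)$, and let $\mathcal F$ be the extension by zero of $\C_U[n]$. In a chart $z=r(1,u')$, put $\mathcal G=\psi_r\mathcal F$. We claim that the support of $\varphi_{t-c}\mathcal G$ is the part of
$$K=\{\ell:(\ell,c)\in\Sigma\}$$
which lies in this chart.

By 1), for $z\neq0$ the covector $d\log t-\xi\cdot dz$ belongs to $SS(\mathcal F)$ exactly when $(z,[z],t,0,z\otimes\xi)\in\overline W$. Its restriction to a level of $r$ is $d\log t-\zeta'\cdot du'$. By 2) and 3), a line $\ell$ is therefore in the support exactly when there is a sequence in $\overline W\cap\{\sigma=0,\ z\ne0\}$ with $(z,[z],t)\to(0,\ell,c)$ and $\zeta'\to0$. If $\ell\in K$, such a sequence exists by Lemma \ref{components}. Conversely, given such a sequence, approximate it by points of $W$. Lemma \ref{trace} then gives $\zeta\to0$, so $\ell\in K$. This proves the claim.

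Next we compute Euler characteristics, following A'Campo \cite{AC}. The part $h^{-1}(\C^*)$ of $\widetilde X$ is proper over $M$, and nearby cycles commute with proper direct images. On $\widetilde X$, the local Milnor fibre of $r$ in $U$ has Euler characteristic $\nu_i$ at the points of $E_i^\circ$, and $0$ at the crossings of $\pi^{-1}(V)$. So, up to a fixed sign, the stalk of $\mathcal G$ at $(\ell,t)$ has Euler characteristic
$$A(\ell,t)=\sum_i\nu_i\,\chi\big(E_i^\circ\cap h^{-1}(t)\cap\gamma^{-1}(\ell)\big).$$
Up to sign, the corresponding function for $\varphi_{t-c}\mathcal G$ is $B=A(\cdot,c)-\psi_{t-c}A$. Both functions are independent of the chart.

For generic $H_j$, the manifold $H_j\times\C^*$ is transverse to a Whitney stratification adapted to $A$ and to $\{t=c\}$. So restriction to it commutes with $\psi_{t-c}$. Integrating over the compact set $H_j$ with respect to the Euler characteristic gives
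$$\int_{H_j}B\,d\chi=\chi_j(c)-\chi_j^{\rm gen}.$$

If $c$ is not special, then $K=\emptyset$ and $B=0$. Otherwise let $j=\dim K$. We have $j\le n-1$, since $K\subset\gamma(\pi^{-1}(0))$. A generic $H_j$ meets $K$ in a non-empty finite set of general points of its $j$-dimensional components. Near each of them the perverse sheaf $\varphi_{t-c}\mathcal G$ is a non-zero local system on $K$, placed in degree $-j$. So the values of $B$ at these points are non-zero and have the same sign. The integral is therefore not zero.
\end{proof}

In two classical situations the criterion takes a simpler form.

\begin{corollary}\label{mustar}
Let $X=\C^n$, and suppose that $f-tg$ has at most an isolated singularity at $0$ for each $t\in\C^*$. The conditions of Theorem \ref{A} hold if and only if the sequence $\mu^*(f-tg)$ of Milnor numbers of the generic linear sections of all dimensions is independent of $t\in\C^*$.
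\end{corollary}

\begin{proof}
For a family $f_t$ of isolated hypersurface singularities with $f_t(0)=0$, the sequence $\mu^*$ is locally constant if and only if locally $|\partial f_t/\partial t|\le C\|z\|\,\|df_t\|$. This is the theorem of Teissier \cite{Te} and Brian\c con--Speder \cite{BS2}. For $f_t=f-tg$ the inequality is \eqref{condc}.
\end{proof}

Now let $X$ be a normal surface, and let $f$ and $g$ have no common branch. Suppose that $fg$ has a good resolution on which the multiplicities $m^f$ and $m^g$ differ at every rupture vertex. This is the criterion of \cite{PS1} for the multilink to be fibred. A rupture vertex is one of positive genus or of valence at least three, arrows included. After blowing up double points of the total transform, we may assume that $h$ is a morphism.

\begin{corollary}\label{surfaces}
In this situation the conditions of Theorem \ref{A} hold if and only if the pull-back of $\mathfrak m$ is principal at each point of the exceptional divisor where $h\neq0,\infty$. In particular they hold if $X$ is rational.
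\end{corollary}

\begin{proof}
A component $E$ with $m^f=m^g$ is rational and has at most two neighbours, at which the values of $m^f-m^g$ add up to zero. If these values were zero, the equality $m^f=m^g$ would propagate along a chain to a rupture vertex or to an arrow, which is impossible. So $h:E^\circ\to\C^*$ is an unramified covering. The sets $E^\circ$ of this kind contain all the exceptional points where $h\in\C^*$.

If $\mathfrak m$ is principal at these points, then $\chi_0$ is constant and $\chi_1=0$. Suppose that it is not principal at a point where $h=c$. Making it principal produces a curve on which $h=c$ and $\gamma$ is not constant. Hence $\chi_1(c)>0=\chi_1^{\rm gen}$. Finally, $\mathfrak m$ is locally principal on every resolution of a rational singularity \cite{Ar}.
\end{proof}

\section{The topology of the fibres}

The tangent spaces of $F$ contain in general a complex subspace of dimension $n-2$ only, so the usual index estimate gives $n$. To gain one, we use a function which is very convex in $x=\log|f/g|$.

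\begin{proof}[Proof of Theorem \ref{Cthm}]
Apply Lemma \ref{signs} with $\Theta=\{e^{i\vartheta}\}$. It shows that $F$ is smooth, and that $y|_F$ has no critical point with $y\le y_1$, for some $y_1$. The sets $F\cap\{y\ge\mathrm{const}\}$ are compact. So $F$ is diffeomorphic to its relatively compact subset $F'=\{y>y_1\}$. On $F'$ consider the proper function
$$\Psi_M=\cosh(Mx)+\frac1{y-y_1}.$$
Its critical set is compact, because $dy\ne0$ on $\{y=y_1\}$. We claim that, for large $M$, its Hessian at each critical point is positive definite on a subspace of dimension $n-1$.

Otherwise there are critical points $z_M$, with $M\to\infty$, and real subspaces $T_M\subset T_{z_M}F$ of dimension $n$ on which the Hessian is negative semidefinite. We may assume that $z_M\to z_\infty\in F$ and $T_M\to T$. Lagrange's rule gives $\beta\in\R^4$ with
$$\beta_1=M\sinh(Mx),\qquad\beta_3=-(y-y_1)^{-2},\qquad\beta_2,\beta_4=O(|\beta_1|+|\beta_3|),$$
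such that $\alpha=\beta/|\beta|$ is a relation at $z_M$. We may assume that these relations converge. By Lemma \ref{signs}(b), $\alpha_4\ge\kappa$.

Let $Q_M$ be the Hessian, at its critical point $z_M$, of the function
$$\alpha_1x+\alpha_2\theta+\alpha_3y+\alpha_4\rho/2\e^2$$
on $U$. Then on $T_{z_M}F$ we have
\begin{equation}\label{hess}
\frac{\mathrm{Hess}\,\Psi_M}{|\beta|}\ \ge\ Q_M+\Lambda_M\,dx^2,\qquad\Lambda_M=\frac{M^2\cosh(Mx)}{|\beta|}.
\end{equation}
The forms $Q_M$ converge to a form $Q$. Since $x$, $\theta$ and $y$ are pluriharmonic and $\alpha_4\ge\kappa$, we have $Q(v)+Q(iv)>0$ for all $v\ne0$.

If $\Lambda_M$ were bounded along a subsequence, we would have $|\beta|\to\infty$ and $\beta_1/|\beta|\to0$. Then $|\beta_3|$ would be comparable to $|\beta|$, and $z_\infty$ would be a critical point of $y|_F$ with $y=y_1$. There is no such point, so $\Lambda_M\to\infty$.

It now follows from \eqref{hess} that $dx=0$ and $Q\le0$ on $T$. Thus $T$ lies in $\ker dx\cap\ker d\theta=\ker dh$, a complex space of real dimension $2n-2$. Hence $T\cap iT\neq0$, which contradicts $Q(v)+Q(iv)>0$. This proves the claim. A small perturbation of $\Psi_M$ is then a proper Morse function with finitely many critical points, all of index at most $n-1$.

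The tangent bundle satisfies $TF\oplus\R^2\cong TU|_F$. Over a complex of dimension $n-1$, a complex bundle of rank $n$ splits off a trivial line, and stably isomorphic real bundles of rank $2n-2$ are isomorphic. So $F$ is almost complex, and it is parallelizable if $TU$ is trivial.

An almost complex $2m$-manifold with an exhausting Morse function of indices at most $m$ is diffeomorphic to a Stein manifold if $m>2$ \cite{El}, and homeomorphic to one if $m=2$ \cite{Go}. For $m=1$ it is an open Riemann surface, which is Stein.
\end{proof}

\begin{example}\label{nonstein}
On $\C^3$ take
$$f=z_1^2+z_2^2+z_3^4,\qquad g=z_3^2+z_1^2z_2^2-z_1^4/4 .$$
For $t\neq0$ the germ $f-tg$ has a non-degenerate critical point, so \eqref{condc} holds and $\phi$ is a fibration. Its fibre $F$ over $1$ is connected, because $\phi$ has degree one on a meridian of $\{f=0\}$. We show that $F$ is not diffeomorphic to a Stein surface. As in the gluing theorem of \cite{BPS}, we compare $F$ with the levels $Z_t=\{z\in U:h=t,\ \|z\|<\e\}$ for small and for large $t>0$.

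If $t<1$, Lemma \ref{signs}(b) excludes relations with $\alpha_1,\alpha_3,\alpha_4\le0$ along $Z_t$. So the vector field in the proof of Theorem \ref{suff} can be chosen with $dx>0$ along $Z_t$. Each trajectory then meets $Z_t$ at most once, and the flow embeds $Z_t$ as an open subset of $F$. If $t>1$, the same holds with $dx<0$. The complex orientations of these two kinds of levels therefore induce opposite orientations of $F$.

Recall that a surface $u^2+v^2=p(w)$ contains a smooth sphere of self-intersection $-2$ above any embedded arc which joins two simple roots of $p$ and avoids the other roots. It is the union of the circles $\sqrt{p(w)}\,(\cos s,\sin s)$. As $t\to0$, rescaling with weights $(2,2,1)$ makes $Z_t$ converge to
$$z_1^2+z_2^2=z_3^2-z_3^4,\qquad z_3\neq0 .$$
This surface contains such a sphere above a half circle from $1$ to $-1$. As $t\to\infty$, rescaling with weights $(1,1,2)$ makes $Z_t$ converge to the surface $g=z_1^2+z_2^2\ne0$. Put $u=z_2/z_1$, $v=z_3/z_1^2$ and $w=\sqrt{1+u^2}/z_1$, for $|u|<1$. The equation becomes
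$$u^2+v^2=w^2+1/4,\qquad w\ne0,$$
and there is such a sphere above a half circle from $i/2$ to $-i/2$.

Both spheres are compact, so they persist in $Z_t$. Hence, for either orientation, $F$ contains an embedded sphere of self-intersection $+2$. A Stein surface contains no such sphere \cite{LM}.
\end{example}

\section{The hypotheses: examples and open questions}

We use the following remark twice. Suppose that, for each $R$, the functions $f-tg$ with $|t|\le R$ have no critical point in a common punctured neighbourhood of $0$. Then $f\overline g$ has an isolated critical value. Indeed, by Lemma \ref{arcs} and \eqref{pencil}, a sequence of critical points of $f\overline g$ in $U$ tending to $0$ would satisfy $df=t\,dg$ with $t$ bounded. By rescaling, the remark applies when $f-tg$ is a deformation, by terms of higher weight, of a fixed weighted homogeneous function with an isolated critical point.

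\begin{example}[The Thom property is not enough]
This example is modelled on the family of Brian\c con and Speder \cite{BS1}. For $n\ge3$ let
$$f_0=z_1^{10}+z_1z_2^4+z_3^3+z_4^2+\dots+z_n^2,\qquad g=z_2^3z_3+P,\qquad f=f_0+g,$$
where $P$ is a generic form of degree $11$. For the weights $(12,27,40,60,\dots,60)$, the polynomial $f_0$ is homogeneous of degree $120$, and all terms of $g$ have degree at least $121$. So $\mu(f-tg)$ is constant and $f\overline g$ has an isolated critical value.

By Bertini's theorem, $g$ has an isolated singularity and $(f,g)$ is an isolated complete intersection. The fibres of $f\overline g$ are unions of fibres of $(f,g)$, so $f\overline g$ has the Thom property (see \cite{PT,Ok}). It therefore has a fibration on the tube, and the multilink is fibred \cite{PS1}.

However, along the arc $z=(0,s^3,s^5,0,\dots,0)$, $t=1+3s$, we have
$$|g|\sim|s|^{14},\qquad\|z\|\,\|df-t\,dg\|=O(|s|^{15}).$$
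Thus $1$ is a special value. By Theorem \ref{Bthm} and Lemma \ref{automatic}, after a suitable linear change of coordinates $\phi$ has critical points on every small sphere.
\end{example}

\begin{example}[The metric matters]\label{surfaceex}
Let
$$X=\{z_1^2+z_2^3+z_3^7=0\},\qquad f=z_1+z_2z_3,\qquad g=z_1 .$$
The weights are $(21,14,6)$. The function $z_2z_3$ has degree $20$ and an isolated critical point on $X$, so $f\overline g$ has an isolated critical value. The arc $z=(s^3,-s^2,0)$, $t=1$, shows that $1$ is special. Hence, for an open set of metrics, $\phi$ has critical points on all small spheres.

For the standard metric, on the other hand, $\phi$ is a fibration of the multilink. By Lemma \ref{automatic} it is enough to exclude a sequence of critical points tending to $0$. Along such a sequence $h=1+z_2z_3/z_1$ is bounded, by Lemma \ref{arcs}. Rescaling with the weights then shows that a subsequence has $z_2^3/z_3^7\to0$ or $\infty$. The vector
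$$\big((\beta+1)z_1,\ \beta z_2,\ z_3\big),\qquad\beta=\frac{2z_2^3-5z_3^7}{z_2^3-2z_3^7},$$
is tangent to $X$ and to the level of $h$. Since $\beta\to5/2$ or $2$, the form $d\rho$ is positive on it. So our critical points have $\alpha_4=0$. They are then critical points of $f\overline g$, a contradiction.
\end{example}

\begin{example}[Semitameness is not enough]\label{semitame}
On $\C^3$ let
$$f=(1+z_3)(z_2+z_1^2),\qquad g=z_2 .$$
On $U$ we have $\partial h/\partial z_3\neq0$. The vector $(z_1,2z_2,0)$ is tangent to the levels of $h$ and transverse to the standard spheres. So all levels of $h$ in $U$ are transverse to the spheres. In particular $f/g$ is semitame in the sense of \cite{BP}, and $\phi$ has no critical point.

Yet $\phi$ is not locally trivial. Up to homotopy, $\LX\setminus L$ is the complement of the $(2,4)$ torus link in $\Sp^3$, and $\phi$ corresponds to opposite orientations of its two components. This oriented link bounds an annulus with two full twists. So the first homology of the infinite cyclic cover is $\mathbf Z[T^{\pm1}]/(2T-2)$, which is not a finitely generated group. If $\phi$ were locally trivial, this cover would be homotopy equivalent to the fibre, which is semialgebraic.
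\end{example}

\begin{example}[The condition near $L$ matters]\label{PZex}
The polynomial
$$P=z_1-3z_1^5z_2^2+2z_1^7z_2^3+z_2z_3$$
is due to P\u aunescu and Zaharia \cite{PZ}. It equals $z_1+z_2w$ with $w=z_3-3z_1^5z_2+2z_1^7z_2^2$, so $(P,z_2,w)$ is an automorphism of $\C^3$. On $\C^4$ let $f$ be the homogenization of $1+P$, and let $g=z_4^{10}$. For every hermitian metric,
$$\LX\setminus L\ \cong\ \{P\ne-1\}\times\Sp^1\ \cong\ \C^*\times\C^2\times\Sp^1,$$
and $\phi$ is the argument of the first factor. So $\phi$ is a trivial bundle.

But the quotient $\|z\|\,\|df-dg\|/|g|$ is invariant under scaling and tends to $0$ along $(s^{-1},s^2,0,1)$. Hence $1$ is special. So in condition (ii) of Theorem \ref{A} one cannot replace a fibration of the multilink by a mere locally trivial fibration.
\end{example}

Two questions are not settled here.

\medskip\noindent
1) Theorem \ref{Bthm} leaves out a set of metrics of measure zero, for which $P_\rho$ meets $\cD$ in a degenerate way. What decides whether $\phi$ is a fibration for these metrics?

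\medskip\noindent
2) Is there a criterion for the mere local triviality of $\phi$ when Lemma \ref{automatic} does not apply? Example \ref{PZex} shows that this question is tied to that of finding the atypical values of a polynomial.

\end{document}
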